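\documentclass{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Qk}{\mathcal{Q}_{\mathbf{k}}}
\newcommand{\wt}{\omega_{\mathrm{FSA}}}

\title[20V Configurations and Triple-Free GT Patterns]{A Short Bijective Proof of Yoshida's Theorem on Twenty-Vertex Configurations and Triple-Free Gelfand--Tsetlin Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yoshida showed that the number of twenty-vertex configurations on a quadrangular domain with a prescribed west boundary is a weighted count of Gelfand--Tsetlin patterns with no three equal entries in a row.
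We deduce this theorem from one elementary identity about two integer sequences, without the Yang--Baxter equation and without passing through a six-vertex model.
The argument also replaces Yoshida's probabilistic bijection by an ordinary bijection onto patterns with marked values.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{twenty-vertex configuration} (\emph{$20$V configuration}) orients the edges of a region of the triangular lattice so that three of the six edges at each vertex point towards it.
Di Francesco \cite{DF21} proved that, on a certain quadrangle of size $n$, these configurations are equinumerous with the domino tilings of an Aztec triangle.
He conjectured that both are counted by
\begin{equation}\label{eq:DF}
2^{n(n-1)/2}\prod_{j=0}^{n-1}\frac{(4j+2)!}{(n+2j+1)!}=1,\,4,\,60,\,3328,\,\ldots,
\end{equation}
and a proof appeared in \cite{KKS25}.

Fischer and Schreier-Aigner \cite{FSA24} met the same numbers while counting \emph{Gelfand--Tsetlin patterns} (\emph{GT patterns}), the integer arrays $T=(T_{i,j})_{1\le j\le i\le n}$ with $T_{i+1,j}\le T_{i,j}\le T_{i+1,j+1}$.
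Such a pattern is \emph{triple-free} if none of its rows contains a value three times.
Its weight $\wt(T)$ has a factor $2$ for every entry, except for those entries that have two upper neighbors and equal both.
For instance,
\[
\begin{array}{ccccc}
&&2&&\\
&2&&2&\\
1&&\boxed{2}&&3
\end{array}
\]
has weight $2^5$, the boxed entry being the only exception.
For the bottom row $(1,2,\ldots,n)$, the total weight is $2^n$ times \eqref{eq:DF}.

Yoshida \cite{Yos26} explained this coincidence and extended it to all strictly increasing bottom rows $\bk$.
The corresponding domain $\Qk$ is described in Definition~\ref{defi:20V}.

\begin{theo}[{\cite[Theorem 1.1]{Yos26}}]\label{theo:main}
For all integer sequences $\bk=(k_1,\ldots,k_n)$ with $1\le k_1<\cdots<k_n$,
\[
\#\{\text{$20$V configurations on $\Qk$}\}=2^{-n}\sum_T\wt(T),
\]
where $T$ ranges over the triple-free GT patterns with bottom row $\bk$.
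\end{theo}

Together with the product formula of \cite{FSA24}, this counts the configurations with a free west boundary.

\begin{theo}[{\cite[Theorem 1.2]{Yos26}}]\label{theo:free}
Write $(z)_i=z(z+1)\cdots(z+i-1)$. For $m\ge0$,
\[
\sum_{1\le k_1<\cdots<k_n\le m+1}\#\{\text{$20$V configurations on $\Qk$}\}
=\prod_{i=1}^n\frac{(m-n+3i+1)_{i-1}\,(m-n+i+1)_i}{\left(\frac{m-n+i+2}{2}\right)_{i-1}(i)_i},
\]
where common factors in the product are cancelled before $m$ is specialized.
\end{theo}

The proof of Theorem~\ref{theo:main} in \cite{Yos26}, the only earlier one we know of, has three stages.
Yang--Baxter moves, following \cite{DF21}, turn the $20$V model into a mixed six-vertex model with complex weights.
An induction on corner flips expresses these weights through a variant of the inversion number.
Finally, the weights are summed over the fibers of a map to GT patterns, by cutting the patterns into blocks and counting weighted order ideals of fences.
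The outcome is a probabilistic bijection.

Our first aim is a direct proof.
Read column by column, a $20$V configuration is already a triple-free GT pattern, except that some entries of each row are lowered by $1$ before the next row is chosen.
We show that the lowering has the same effect on the count as a factor $2$ for each distinct value in the row, and these factors make up $2^{-n}\wt$.
The only tool is Lemma~\ref{lemm:exchange}, which compares two sets of independent binary choices.
Our proof of Theorem~\ref{theo:main} uses no outside result.

Our second aim is an ordinary bijection; according to \cite{Yos26}, none was known.
A \emph{marked pattern} is a triple-free GT pattern together with, for each row other than the bottom one, a subset of the values occurring in that row.
By \eqref{eq:weight} below, $T$ can be marked in exactly $2^{-n}\wt(T)$ ways.

\begin{theo}\label{theo:bijection}
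For $\bk$ as in Theorem~\ref{theo:main}, there is an explicit bijection, composed of $\binom n2$ local exchanges, from the $20$V configurations on $\Qk$ to the marked patterns with bottom row $\bk$.
\end{theo}

Two general ideas are borrowed.
The column reading imitates the classical passage from six-vertex configurations to monotone triangles, which \cite{Yos26} applies to the mixed model; we apply it to the path picture of the $20$V model from \cite{DFG20}.
Fixing two rows, matching the binary choices for a row between them, and iterating is the mechanism of domino shuffling \cite{EKLP92}, in the form given to it for interlacing sequences in \cite{Nor10,BBB14}.
What we add is the exchange identity for triple-free rows and its application.

\textbf{Outline.}
Section~\ref{sec:objects} encodes both families by chains of rows.
Section~\ref{sec:exchange} establishes the exchange identity, and Section~\ref{sec:proofs} derives the three theorems.

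\section{Twenty-vertex configurations and chains of rows}\label{sec:objects}

\subsection{Twenty-vertex configurations on quadrangular domains}

The triangular lattice has vertex set $\mathbb Z^2$, and from each $(i,j)$ there start three edges, which end at $(i+1,j)$, $(i,j-1)$ and $(i+1,j-1)$.
We say that $(i,j)$ lies in \emph{column} $i$ at \emph{height} $j$.
In an orientation, an edge is \emph{occupied} if it points from its start to its end, that is, east, south or southeast.
If $p$ occupied edges end at a vertex and $q$ start there, then $p+3-q$ edges point towards it.
So the ice rule, which asks for three such edges, reads $p=q$.
In these terms, \cite[Definition 2.1]{Yos26} is the following.

\begin{defi}\label{defi:20V}
The domain $\Qk$ consists of the vertices $(i,j)$ with $1\le i\le n$ and $2-i\le j\le k_n$, and of all edges incident to them.
Among the edges with just one endpoint in $\Qk$, the occupied ones are prescribed to be
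\begin{itemize}
\item the horizontal edges ending at $(1,k_1),\ldots,(1,k_n)$, and
\item the vertical edges starting at $(i,2-i)$, for $1\le i\le n$.
\end{itemize}
A \emph{$20$V configuration} on $\Qk$ is a choice of occupied edges among those with both endpoints in $\Qk$ such that the ice rule holds at all vertices of $\Qk$.
\end{defi}

\subsection{Chains of rows}

A \emph{row} is a finite, possibly empty, weakly increasing sequence of integers in which no value occurs three times.
Let $d(a)$ be the number of distinct values in a row $a$.
A \emph{repeat} is a pair of equal entries.
A row $a$ of length $r$ has $r-d(a)$ repeats, and they are disjoint.

\begin{defi}
For rows $a$ and $b$ of lengths $r$ and $r-1$, write $a\succ b$ if
\[
a_1\le b_1\le a_2\le\cdots\le b_{r-1}\le a_r.
\]
For rows $b$ and $c$ of equal length, write $b\to c$ if $b_s-c_s\in\{0,1\}$ for all $s$ and the pairs $(b_s,c_s)$ are distinct.
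\end{defi}

The second relation can be generated forwards or backwards.
\begin{itemize}
\item[(F)] Given $b$, the rows $c$ with $b\to c$ arise by changing each repeat $(v,v)$ to $(v-1,v)$, and each other entry $v$ to $v-1$ or $v$ at will.
\item[(B)] Given $c$, the rows $b$ with $b\to c$ arise by changing each repeat $(v,v)$ to $(v,v+1)$, and each other entry $v$ to $v$ or $v+1$ at will.
\end{itemize}
Indeed, distinctness of the pairs forces the rule for repeats.
Conversely, every sequence so produced is weakly increasing and gives distinct pairs.
It contains no value three times, since at most two distinct pairs with difference $0$ or $1$ agree in a given coordinate.

A triple-free GT pattern with bottom row $\bk$ is a chain of rows $\bk=T_n\succ\cdots\succ T_1\succ T_0=\varnothing$.
An entry of $T_{i+1}$ with two upper neighbors lies between them, so it equals both exactly when they form a repeat of $T_i$.
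Thus $T_{i+1}$ contributes $(i+1)-(i-d(T_i))=1+d(T_i)$ factors $2$ to the weight, and
\begin{equation}\label{eq:weight}
2^{-n}\wt(T)=\prod_{i=1}^{n-1}2^{d(T_i)}.
\end{equation}

\begin{prop}\label{prop:chains}
The $20$V configurations on $\Qk$ are in bijection with the chains of rows
\begin{equation}\label{eq:chain}
\bk=a^n\succ b^{n-1}\to a^{n-1}\succ b^{n-2}\to a^{n-2}\succ\cdots\succ b^0\to a^0=\varnothing.
\end{equation}
\end{prop}

\begin{proof}
Consider column $i$, and put $r=n+1-i$.
Let $a^r$ and $b^{r-1}$ list, with multiplicity, the heights at which occupied non-vertical edges end and start in this column, respectively.
Both lists are rows, and the boundary conditions give $a^n=\bk$ and $b^0=\varnothing$.
The edges between two adjacent columns do not cross.
Hence choosing a set of them is the same as choosing two rows related by $\to$, whose $s$-th entries are the heights of the endpoints of the $s$-th lowest chosen edge.

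The vertical edge above column $i$ is unoccupied.
Summing from the top, we see that the ice rule holds throughout the column if and only if the vertical edge below each vertex $(i,j)$ has occupation number
\[
h(j)=\#\{s:a^r_s\ge j\}-\#\{s:b^{r-1}_s\ge j\}.
\]
So the vertical edges are determined by the others, and they can be filled in exactly when $h(2-i)=1$ and $0\le h\le1$.
The first condition says that $b^{r-1}$ is one entry shorter than $a^r$.
Given this, $h\ge0$ says that $b^{r-1}_s\le a^r_{s+1}$ for all $s$, and $h\le1$ says that $a^r_s\le b^{r-1}_s$ for all $s$.
Together they say $a^r\succ b^{r-1}$.

Finally, every chain \eqref{eq:chain} fits into the domain.
Along the chain the largest entry never grows, while the smallest drops only at arrows, and by at most $1$.
So all entries of $a^r$ and $b^{r-1}$ lie between $2-i$ and $k_n$.
\end{proof}

\section{An exchange identity for rows}\label{sec:exchange}

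In this section, we compare the two orders in which $\to$ and $\succ$ can be applied.
For rows $a$ and $c$ of lengths $r\ge1$ and $r-1$, define the sets of rows
\[
L(a,c)=\{u: a\to u\succ c\},\qquad R(a,c)=\{b: a\succ b\to c\}.
\]

\begin{lemm}\label{lemm:exchange}
We have $2^{d(c)}\,\#L(a,c)=2^{d(a)}\,\#R(a,c)$.
\end{lemm}

\begin{exam}
Take $a=(1,3,3,6)$ and $c=(2,3,3)$.
Then $L(a,c)$ consists of the four rows $(u_1,2,3,u_4)$ with $u_1\in\{0,1\}$ and $u_4\in\{5,6\}$, while $R(a,c)=\{(2,3,4),(3,3,4)\}$.
The identity reads $2^2\cdot4=2^3\cdot2$.
The word $x$ of the proof below is $(1,4,5,6,5,6,11)$, with one descent.
\end{exam}

\begin{proof}[Proof of Lemma~\ref{lemm:exchange}]
Merge $a$ and $c$ into the word
\[
x=(2a_1-1,\ 2c_1,\ 2a_2-1,\ 2c_2,\ \ldots,\ 2c_{r-1},\ 2a_r-1).
\]
Its letters are alternately odd and even, and $x_t\le x_{t+2}$.
Record $u\in L(a,c)$ by replacing each $2a_s-1$ with $2u_s$, and record $b\in R(a,c)$ by replacing each $2c_s$ with $2b_s-1$.
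By (F) and (B), this identifies $L(a,c)$ (respectively $R(a,c)$) with the ways of moving every odd (respectively even) letter up or down by $1$ so that
\begin{itemize}
\item[(i)] of two equal moving letters, the left one goes down and the right one goes up;
\item[(ii)] the resulting word is weakly increasing.
\end{itemize}

A \emph{descent} is a pair of adjacent letters $x_t>x_{t+1}$, and its \emph{drop} is the odd number $x_t-x_{t+1}$.
Descents are disjoint, because $x_t\le x_{t+2}$.
Of any two adjacent letters exactly one moves.
So (ii) is automatic at a pair that is not a descent, and impossible at a descent of drop at least $3$.
At a descent of drop $1$, it says precisely that the moving letter goes down if it is the left one, and up if it is the right one.

Thus both sets are empty if some drop exceeds $1$.
Both are also empty if $x$ has four consecutive letters
\begin{equation}\label{eq:bad}
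y+1,\quad y,\quad y+1,\quad y,
\end{equation}
since (i) and (ii) then prescribe opposite directions for whichever of the two middle letters moves.
Assume from now on that neither situation occurs, and let $e$ be the number of descents.

Consider two equal letters, necessarily of the form $x_t=x_{t+2}$.
Exactly one of them forms a descent with $x_{t+1}$, and this descent prescribes the same direction for it as (i).
The other lies in no descent, since the two descents together would form \eqref{eq:bad}.
Hence the conditions are consistent: each descent fixes the direction of one moving letter, each pair of equal moving letters fixes exactly one more, and the remaining moving letters are unconstrained.
Among the odd letters, $r-e-(r-d(a))=d(a)-e$ are unconstrained, and likewise $d(c)-e$ among the even letters.
Therefore
\[
\#L(a,c)=2^{d(a)-e}\qquad\text{and}\qquad\#R(a,c)=2^{d(c)-e}.\qedhere
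\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The enumerations}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Define a function $Z$ on rows by $Z(\varnothing)=1$ and
\[
Z(a)=\sum_{b,c:\ a\succ b\to c}Z(c).
\]
By Proposition~\ref{prop:chains}, $Z(\bk)$ counts the $20$V configurations on $\Qk$.
We show, by induction on the length $r$ of the row $a$, that
\begin{equation}\label{eq:eigen}
\sum_{u:\ a\to u}Z(u)=2^{d(a)}Z(a).
\end{equation}
For $r=0$ both sides are $1$.
If \eqref{eq:eigen} holds in length $r-1$, then inserting it into the definition of $Z$ gives
\begin{equation}\label{eq:GT}
Z(u)=\sum_{c:\ u\succ c}2^{d(c)}Z(c)
\end{equation}
for every row $u$ of length $r$.
Now Lemma~\ref{lemm:exchange} yields
\[
\sum_{u:\ a\to u}Z(u)=\sum_c2^{d(c)}\,\#L(a,c)\,Z(c)=2^{d(a)}\sum_c\#R(a,c)\,Z(c)=2^{d(a)}Z(a),
\]
which completes the induction.
So \eqref{eq:GT} holds for all nonempty rows.
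Iterating it and using \eqref{eq:weight}, we get
\[
Z(\bk)=\sum_{\bk\succ T_{n-1}\succ\cdots\succ T_0}\ \prod_{i=1}^{n-1}2^{d(T_i)}=2^{-n}\sum_T\wt(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:free}]
This deduction is the one in \cite{Yos26}.
By \cite[Theorem 1 and Proposition 3]{FSA24}, the sum of $\wt(T)$ over all triple-free GT patterns whose bottom row satisfies $0\le k_1<\cdots<k_n\le m$ is $2^n$ times the stated product.
Add $1$ to every entry, which preserves the weight, and apply Theorem~\ref{theo:main} to each bottom row.
\end{proof}

\subsection{The bijection}

It remains to read the same argument bijectively.
A \emph{marked row} $a_N$ is a row $a$ together with a subset $N$ of its values.

\begin{proof}[Proof of Theorem~\ref{theo:bijection}]
Let $a,c$ be such that $L(a,c)$, or equivalently $R(a,c)$, is nonempty.
Call a value of $a$, or of $c$, \emph{tied} if one of its letters in $x$ lies in a descent, and \emph{free} otherwise.
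The proof of Lemma~\ref{lemm:exchange} shows that the descents match the tied values of $a$ one-to-one with those of $c$.
It also shows that $u\in L(a,c)$ is specified by an arbitrary set of free values of $a$, namely those lowered in $u$.
Likewise, $b\in R(a,c)$ is specified by an arbitrary set of free values of $c$, namely those raised in $b$.
Define the \emph{exchange}
\[
(a\to u\succ c_M)\quad\longmapsto\quad(a_N\succ b\to c)
\]
by three rules:
\begin{itemize}
\item a free value of $a$ belongs to $N$ if and only if it is lowered in $u$;
\item a tied value of $a$ belongs to $N$ if and only if its partner belongs to $M$;
\item a free value of $c$ is raised in $b$ if and only if it belongs to $M$.
\end{itemize}
These rules merely relabel independent binary choices, so the exchange is a bijection for fixed $a$ and $c$.

Now consider chains $\bk\succ X_{n-1}\succ\cdots\succ X_0$ in which each level $X_r$ is either an arrow between two rows of length $r$ or a marked row of length $r$.
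Here $\succ$ relates the last row of one level to the first row of the next.
At level $0$ there is just one arrow and just one marked row, and we identify them.
If level $r$ is an arrow and level $r-1$ is marked, let $\sigma_r$ apply the exchange to these two levels.
Since the outer rows $a$ and $c$ are kept, $\sigma_r$ is a bijection between two classes of chains that differ only in that the types of these two levels are swapped.

If levels $1,\ldots,r-1$ are marked and level $r$ is an arrow, then applying $\sigma_r,\sigma_{r-1},\ldots,\sigma_1$ in this order moves the arrow to level $0$ and leaves levels $1,\ldots,r$ marked.
Do this for $r=1,\ldots,n-1$.
The resulting $\binom n2$ exchanges carry the chains \eqref{eq:chain} bijectively onto the marked patterns, and Proposition~\ref{prop:chains} finishes the proof.
\end{proof}

\begin{exam}
For $\bk=(1,2,3)$, omitting level $0$, one of the $60$ configurations is transformed as follows:
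\begin{align*}
&(1,2,3)\succ(2,2)\to(1,2)\succ(2)\to(1)\\
\overset{\sigma_1}{\longmapsto}\quad&(1,2,3)\succ(2,2)\to(1,2)\succ(2)_{\{2\}}\\
\overset{\sigma_2}{\longmapsto}\quad&(1,2,3)\succ(2,2)_{\{2\}}\succ(2)\to(2)\\
\overset{\sigma_1}{\longmapsto}\quad&(1,2,3)\succ(2,2)_{\{2\}}\succ(2)_{\varnothing}.
\end{align*}
The result is one of the four markings of the pattern shown in the introduction.
\end{exam}

\begin{rema}
Forgetting the marks gives a map from $20$V configurations to triple-free GT patterns whose fiber over $T$ has $2^{-n}\wt(T)$ elements.
This map, paired with the uniform distribution on each fiber, is a probabilistic bijection between the two weighted sets considered in \cite{Yos26}.
We do not claim that it coincides with the one constructed there.
\end{rema}

\end{document}
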